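\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\lang}[1]{\calL(#1)}
\newcommand{\uc}[1]{{#1}{\uparrow}}
\newcommand{\dc}[1]{{#1}{\downarrow}}
\newcommand{\FF}[1]{\mathbf{F}_{#1}}
\newcommand{\lexlt}{<_{\mathrm{lex}}}
\newcommand{\lexle}{\leq_{\mathrm{lex}}}
\newcommand{\lexge}{\geq_{\mathrm{lex}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\rl}[1]{\mathsf{#1}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.9\textwidth}{%
\textbf{#1}\\ \textbf{Given:} #2\\ #3}}\end{center}}

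\title{On the Complexity of Being Upward/Downward Closed\\ for Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Petri net languages that are accepted by covering a final marking.
Atig, Meyer, Muskalla, and Saivasan bounded the size of finite automata for the upward and the downward closure of such a language.
They also proved, without complexity bounds, that one can decide whether the language equals its closure and whether it contains a given regular language.
We show that these problems, as well as universality, are complete for the hyper-Ackermannian class $\FF{\omega^\omega}$.
Hardness holds already for BPP nets without $\varepsilon$-transitions.
For vector addition systems with states of any fixed dimension $d\geq 1$, the problems are $\FF{\omega^d}$-complete.
The previous lower bound was Ackermannian, and it is exceeded as soon as there are two counters.
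We also sharpen the bound on the size of an automaton for the upward closure to $2^{2^{O(\sqrt n)}}$, which is optimal for instances of size $n$.
\end{abstract}

\section{Introduction}

The upward closure $\uc{\calL}$ and the downward closure $\dc{\calL}$ of a language $\calL$ under the subword order are always regular~\cite{Haines}.
They therefore serve as finite-state approximations of infinite-state systems.
Atig, Meyer, Muskalla, and Saivasan~\cite{AMMS} studied these approximations for the coverability languages of Petri nets and of BPP nets, the nets in which no transition consumes more than one token.
They determined the order of growth of the automata for both closures, and the complexity of testing whether a closure includes a simple regular expression.

Their last result concerns the question of whether the approximation is exact.
They showed that $\calL=\uc{\calL}$ and $\calL=\dc{\calL}$ are decidable, because one can decide whether $\calL$ contains a given regular language.
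Their algorithm terminates by a well-quasi-order argument, and the complexity was left open.

Our main result settles this complexity.
Being upward closed, being downward closed, and containing a regular language are $\FF{\omega^\omega}$-complete, and so is universality.
In particular, these problems are not multiply recursive.
They are strictly harder than Petri net reachability, which is complete for the Ackermannian class $\FF{\omega}$~\cite{LS19,CO21,Leroux21}.
The restriction to BPP nets lowers the complexity of every other problem in~\cite{AMMS}, but it does not help here.
The closures of a BPP net language can be computed in exponential time, and yet it is $\FF{\omega^\omega}$-complete to tell whether they add a word.

We also determine the role of the dimension.
For vector addition systems with states that have $d$ counters ($d$-VASS), all four problems are $\FF{\omega^d}$-complete, for every $d\geq1$.
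The main work is in the lower bound.
We consider computations on a stack of vectors that is sorted lexicographically, and we write down only the height and the top entry at each step.
A $d$-VASS can detect that an entry has become smaller while it was hidden in the stack.
This turns out to be enough to enforce a correct evaluation of the fast-growing functions $F_\beta$ with $\beta<\omega^d$.

As a smaller contribution, we revisit the size of the automaton for the upward closure.
The construction in~\cite{AMMS} yields $2^{2^{O(n\log n)}}$ states for an instance of size $n$.
With the same measure of size, we obtain $2^{2^{O(\sqrt n)}}$, which matches the lower bound.

The table compares the results with what was known.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l||c|c}
 & Before & This paper\\ \hline\hline
Decision problems$^*$, Petri nets & decidable, $\FF{\omega}$-hard & $\FF{\omega^\omega}$-complete\\ \hline
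Decision problems$^*$, BPP nets & decidable & $\FF{\omega^\omega}$-complete\\ \hline
Decision problems$^*$, $d$-VASS, $d\geq2$ & decidable, $\FF{\omega}$-hard & $\FF{\omega^d}$-complete\\ \hline
States for the upward closure, Petri nets & $2^{2^{O(n\log n)}}$ & $2^{2^{\Theta(\sqrt n)}}$
\end{tabular}

\smallskip
{\small $^*$ Being upward closed, being downward closed, containing a regular language, universality.}
\end{center}

\paragraph*{Related Work}
Jan\v{c}ar, Esparza, and Moller~\cite{JEM} proved that trace inclusion of a finite system in a Petri net is decidable, and the procedure in~\cite{AMMS} is a reduction to this problem.
The result closest to ours is due to Hofman and Totzke~\cite{HT14}, who showed that universality of one-counter nets is Ackermann-complete.
This is the case $d=1$ of our classification and, to our knowledge, was the best lower bound in any dimension.
Universality and inclusion have since been studied under restrictions on ambiguity~\cite{CFH20,CH22}.
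The abstract of~\cite{CFH20} calls universality of unrestricted VASS Ackermann-complete; the result cited there is the one for dimension one.
Since the fast-growing hierarchy is strict, our theorem shows that this upper bound does not extend to dimension two.

Our upper bound applies Balasubramanian's theorem on bad sequences of finite sets of vectors~\cite{Bala20}.
He also constructs long bad sequences by pairing each exponent of an ordinal with its position, an idea he attributes to Abriola, Schmitz, and Schnoebelen.
Our pairs of a top entry and a height are of the same kind.
Long bad sequences alone do not imply hardness of a decision problem.
To obtain hardness, we follow the scheme developed for lossy channel systems and lossy counter machines~\cite{CS08,Schnoebelen10}: compute a large budget unreliably, use it, and undo the computation to expose errors.
As in~\cite{HT14}, the net accepts the faulty descriptions of computations, and errors that increase values go unnoticed locally.
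Our potential function uses a norm-based definition of fast-growing functions in the style of Buchholz, Cichon, and Weiermann~\cite{BCW94}.

Rackoff's bound~\cite{Rackoff} on shortest covering computations was improved by K\"unnemann et al.~\cite{KMSSW}, and Czerwi\'nski et al.~\cite{CGOSZ} replaced the number of counters in it by the geometric dimension.
Section~\ref{sec:up} is an adaptation of these two arguments to upward closures.

\section{Preliminaries}\label{sec:pre}

We write $[i..j]$ for $\{i,\ldots,j\}$.
On vectors, $\leq$ is the componentwise order.
The lexicographic order $\lexle$ treats the first entry as the most significant one.
For $v\in\N^d$, let $\norm{v}$ be the largest entry and $|v|$ the sum of the entries.
The $j$-th unit vector is $e_j$.

\paragraph*{Languages and Closures}
A word $u$ is a \emph{subword} of $v$ if deleting some letters of $v$ yields $u$.
For $\calL\subseteq\Sigma^*$, the set $\dc{\calL}$ consists of the subwords of words in $\calL$, and $\uc{\calL}$ consists of the words over $\Sigma$ with a subword in $\calL$.
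Finite state automata (FSA) are non-deterministic and may have $\varepsilon$-transitions.

\paragraph*{Petri Nets}
We use the conventions of~\cite{AMMS}.
A Petri net $N=(\Sigma,P,T,F,\lambda)$ has places $P$, transitions $T$, arc weights $F\colon(P\times T)\cup(T\times P)\to\N$, and labels $\lambda\colon T\to\Sigma\cup\{\varepsilon\}$.
A transition $t$ can fire in a marking $M\in\N^P$ if $M(p)\geq F(p,t)$ for all $p$, and then adds $F(t,p)-F(p,t)$ tokens to each place $p$.
For an \emph{instance} $(N,M_0,M_f)$, the language $\lang{N,M_0,M_f}$ contains the labels of the firing sequences that lead from $M_0$ to a marking $M\geq M_f$.
The size $n$ of an instance counts the alphabet, $F$ written as a full matrix, and both markings, with numbers in binary.
In particular, $|P|\cdot|T|\leq n$, and all numbers are at most $2^n$.
The net is a \emph{BPP net} if $\sum_pF(p,t)\leq1$ for all $t$.

A \emph{$d$-VASS} $V=(\Sigma,Q,\delta,q_0,Q_f)$ has a finite set of transitions $\delta\subseteq Q\times(\Sigma\cup\{\varepsilon\})\times\Z^d\times Q$.
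The transition $(q,a,v,q')$ reads $a$ and leads from the configuration $(q,x)\in Q\times\N^d$ to $(q',x+v)$, provided $x+v\geq0$.
The language $\lang V$ contains the words read on runs from $(q_0,0)$ to a state in $Q_f$.
Standard polynomial translations turn a VASS into a Petri net instance, and an instance with $\ell$ places into an $\ell$-VASS, preserving the language.

\paragraph*{Fast-Growing Complexity}
We follow Schmitz~\cite{Schmitz16}.
The fast-growing functions are
\[
F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad F_\mu(x)=F_{\mu(x)}(x)\quad\text{for limit ordinals }\mu,
\]
where $(\gamma+\omega^{\beta+1})(x)=\gamma+\omega^\beta\cdot(x+1)$ and $(\gamma+\omega^\mu)(x)=\gamma+\omega^{\mu(x)}$.
They are strictly increasing.
Taking a function $g$ in place of $F_0$ defines the functions $F_{g,\alpha}$.
For $\beta\geq 2$, the class $\mathcal F_\beta$ contains the functions computable in time bounded by a fixed iterate of $F_\beta$.
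The class $\FF\alpha$ contains the problems decidable in time $F_\alpha(p(n))$ for some $p\in\bigcup_{\beta<\alpha}\mathcal F_\beta$.
It is closed under complement and under reductions in $\bigcup_{\beta<\alpha}\mathcal F_\beta$, and hardness refers to these reductions.

We treat two settings at once.
If the dimension $d\geq1$ is fixed, we let $\alpha=\omega^d$ and call a function \emph{small} if it is primitive recursive.
If the dimension is part of the input, we let $\alpha=\omega^\omega$ and call a function small if it is in $\mathcal F_\omega$.

A \emph{Minsky machine} has counters that start at zero, an initial state, a halting state, and instructions $(q,\mathit{op},q')$, where $\mathit{op}$ is $\rl{inc}_j$, $\rl{dec}_j$, or the test $\rl{zero}_j$ for a counter $j$.

\begin{theorem}[{\cite[Sections 2.3 and 4]{Schmitz16}}]\label{thm:classes}
The following holds in both settings.
\begin{enumerate}
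\item[(a)] Halting is $\FF\alpha$-hard for deterministic Minsky machines $Z$ whose sum of counters is bounded by $F_\alpha(|Z|)$.
\item[(b)] If $f,g,p$ are small and $g$ is strictly increasing, then every problem decidable in time $f(F_{g,\alpha}(p(n)))$ is in $\FF\alpha$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:km}
In both settings, the following can be computed from a $d$-VASS $V$ in time bounded by a small function.
\begin{enumerate}
\item[(a)] A finite set $C\subseteq Q\times(\N\cup\{\omega\})^d$ such that, for all $(q,x)\in Q\times\N^d$, some $(q,y)$ with $y\geq x$ is reachable iff some $(q,y)$ with $y\geq x$ is in $C$ \textup{(\cite{KM69}, with the bounds of~\cite{FFSS})}.
\item[(b)] An FSA for $\dc{\lang V}$ \textup{(\cite{HMW10}, with the bounds of~\cite{LS19})}.
\end{enumerate}
\end{theorem}

\section{Upward Closures}\label{sec:up}

Before asking whether a closure is exact, we determine the cost of constructing the upward closure.

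\problem{Computing the upward closure}{A Petri net instance $(N,M_0,M_f)$.}{\textbf{Compute:} An FSA for $\uc{\lang{N,M_0,M_f}}$.}

\paragraph*{Upper Bound}
Let the instance have size $n$ and $\ell\geq1$ places.
Let $W\geq1$ bound the arc weights and the entries of $M_f$.
For $I\subseteq P$, let $\rk(I)$ be the rank over $\mathbb Q$ of the rows $(F(t,p)-F(p,t))_{t\in T}$ with $p\in I$, and let $r=\rk(P)$.

\begin{theorem}\label{thm:up}
The language $\uc{\lang{N,M_0,M_f}}$ has an FSA with at most $(2\ell W)^{(r+1)2^r}\leq 2^{2^{\sqrt n+O(\log n)}}$ states.
It can be constructed in time polynomial in $n$ and this bound.
\end{theorem}

It is not enough to know that some covering computation is short, since all minimal words have to be generated.
We show that every covering computation has a short covering subsequence.
Put $K=2\ell W$ and $L_i=K^{2^i-1}$.
Call $\sigma\in T^*$ \emph{$I$-covering from $M\in\N^I$} if, in the net restricted to the places in $I$, it can be fired from $M$ and ends in a marking that is at least $M_f$ on $I$.

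\begin{lemma}\label{lem:short}
If $\rk(I)\leq i$ and $\sigma$ is $I$-covering from $M$, then so is a subsequence of $\sigma$ of length less than $L_i$.
\end{lemma}

\begin{proof}
We use induction on $i$ and may assume $\rk(I)=i$.
If $i=0$, no transition changes the marking on $I$, and the empty sequence works.

Let $i>0$.
For $M'\in\N^I$ and $j\in[0..i-1]$, let $I_j(M')=\{p\in I\mid M'(p)<WL_j\}$.
Adapting~\cite{KMSSW,CGOSZ}, call $M'$ \emph{thin} if $\rk(I_j(M'))>j$ for all these $j$.
If $M'$ is thin, we can successively choose places $p_j\in I_j(M')$ with linearly independent rows.
These $i$ rows span all rows of $I$, so a marking reachable from $M$ is determined by its values on $p_0,\ldots,p_{i-1}$.
Hence the number of thin markings reachable from $M$ is at most
\[
\prod_{j<i}\ell\, WL_j=2^{-i}\prod_{j<i}K^{2^j}\leq L_i/2 .
\]

Delete cycles from $\sigma$ until no marking on $I$ repeats.
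If all remaining markings are thin, we are done.
Otherwise, write the sequence as $\sigma_1\sigma_2$, where $\sigma_1$ leads to the first marking $M'$ that is not thin.
Then $|\sigma_1|\leq L_i/2$, and $J=I_j(M')$ has rank at most $j$ for some $j<i$.
By induction, $\sigma_2$ has a subsequence $\sigma_2'$ of length less than $L_j$ that is $J$-covering from the restriction of $M'$ to $J$.
Each place in $I\setminus J$ has at least $WL_j$ tokens in $M'$, and so keeps at least $W$ tokens throughout $\sigma_2'$.
Thus $\sigma_1\sigma_2'$ is $I$-covering, and its length is less than $L_i/2+L_j\leq L_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
The states are the pairs $(M,s)$ such that $s<L_r$ and $M$ is reachable from $M_0$ in $s$ steps.
The automaton starts in $(M_0,0)$, simulates the net while counting steps, and accepts if $M\geq M_f$.
In addition, every state has a loop for every letter.
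By Lemma~\ref{lem:short} for $I=P$, it accepts the upward closure.

The marking in a state is determined by $r$ fixed entries of $M-M_0$, each of absolute value at most $W(L_r-1)$.
So there are at most $L_r(2WL_r)^r\leq(KL_r)^{r+1}=K^{(r+1)2^r}$ states, and a forward search constructs them.
Finally, $r^2\leq|P|\cdot|T|\leq n$ and $\log K=O(n)$.
\end{proof}

\paragraph*{Lower Bound}
Atig et al.~\cite{AMMS} obtain a net for $\{a^{2^{2^k}}\}$ from Lipton's construction~\cite{Lipton}.
In the presentation of~\cite{Esparza98}, which they use, this construction has $O(k)$ places, $O(k)$ transitions, and bounded weights.
The instance thus has size $n=O(k^2)$.
An FSA whose shortest word has length $2^{2^k}$ needs more than $2^{2^k}=2^{2^{\Omega(\sqrt n)}}$ states.

\section{Containing a Regular Language}\label{sec:reg}

We turn to the problem that underlies our main result.

\problem{Containing a regular language}{A Petri net instance or a VASS with language $\calL\subseteq\Sigma^*$, and an FSA $A$.}{\textbf{Question:} Is $\lang A\subseteq\calL$?}

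\noindent
\emph{Universality} is the special case $\lang A=\Sigma^*$.

\subsection{Petri Nets}

\begin{theorem}\label{thm:reg}
Containing a regular language and universality are $\FF{\omega^\omega}$-complete for Petri nets.
For every $d\geq1$, they are $\FF{\omega^d}$-complete for $d$-VASS.
\end{theorem}

The upper bounds allow $\varepsilon$-transitions and binary numbers.
The lower bounds for VASS need neither.

\paragraph*{Upper Bound}
We determinize the VASS along the input word, as in~\cite{JEM,HT14}, and bound the length of a shortest counterexample.

For finite sets $X,Y\subseteq\N^d$, write $X\sqsubseteq Y$ if for every $x\in X$ there is $y\in Y$ with $x\leq y$.
Consider tuples $(p,X_1,\ldots,X_m)$ with $p\in[1..q]$ and finite sets $X_j\subseteq\N^d$.
They are ordered by equality in the first component and by $\sqsubseteq$ in the others.
The norm of a tuple is the maximum of the cardinalities of the $X_j$ and the entries of their vectors.
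A sequence $x_0,x_1,\ldots$ of tuples is \emph{bad} if there are no $i<j$ with $x_i$ below or equal to $x_j$.
It is \emph{$(g,n)$-controlled} if each $x_i$ has norm at most $g^i(n)$.

\begin{theorem}[\cite{Bala20}]\label{thm:bala}
Let $g$ be strictly increasing, $\hat g(x)=4x\cdot g(x)$, and $n\geq\max\{q,m,d\}$.
Every $(g,n)$-controlled bad sequence of such tuples has length at most $F_{\hat g,\alpha}(4n^2)$, both for $\alpha=\omega^d$ and for $\alpha=\omega^\omega$.
\end{theorem}

Theorem~4.5 of~\cite{Bala20} states this bound as the value $\hat g_\gamma(4n^2)$ of the Cicho\'n function with index $\gamma=\omega^{\omega^{d-1}\cdot m}\cdot q<\omega^\alpha$.
When $x$ bounds the coefficients of $\gamma$, the number $\hat g_\gamma(x)$ is the maximal length of a $(\hat g,x)$-controlled descending sequence of ordinals below $\gamma$~\cite[Theorem~3.3]{Schmitz14}.
The same holds for $\omega^\alpha$, so $\hat g_\gamma(4n^2)\leq\hat g_{\omega^\alpha}(4n^2)$.
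The form above follows from the standard relation $\hat g_{\omega^\alpha}(x)\leq\hat g^{\omega^\alpha}(x)=F_{\hat g,\alpha}(x)$, for $x\geq1$, between the Cicho\'n, Hardy, and fast-growing functions.

\begin{proof}[Proof of Theorem~\ref{thm:reg}, upper bounds]
Let $V$ be a $d$-VASS with states $Q$.
We may assume that $A$ has states $[1..q]$ and no $\varepsilon$-transitions.
For $u\in\Sigma^*$, let $D_u$ be the set of configurations $(s,x)$ such that $V$ can reach some $(s,y)$ with $y\geq x$ while reading $u$.
Larger counter values do not disable transitions, so
\begin{equation}\label{eq:mono}
D_u\subseteq D_{u'}\ \text{ and }\ uv\in\lang V\quad\text{imply}\quad u'v\in\lang V .
\end{equation}

Apply Theorem~\ref{thm:km}(a) to the product of $V$ with the $(|u|+1)$-state automaton for $u$, and keep the elements in which all of $u$ has been read.
This gives a finite set $C_u\subseteq Q\times(\N\cup\{\omega\})^d$ such that $D_u$ consists of the configurations below its elements.
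Split $C_u$ into $m=|Q|\cdot2^d$ classes according to the state and the positions of $\omega$, and then replace $\omega$ by $0$.
The result is an $m$-tuple $X_u$ of finite subsets of $\N^d$.
If $X_u\sqsubseteq X_{u'}$ in every component, then $D_u\subseteq D_{u'}$.

Let $n$ be the maximum of $q$, $m$, $d$, and the size of $V$; it is at most exponential in the input size.
There is a small, strictly increasing function $g$ with $g(x)>x$, independent of the input, such that $g(n+|u|)$ bounds both the norm of $X_u$ and the time to compute it.
Call a run $p_0\xrightarrow{a_1}\cdots\xrightarrow{a_l}p_l$ of $A$ from its initial state \emph{bad} if the sequence $(p_i,X_{a_1\ldots a_i})_{i\in[0..l]}$ is bad.
Since $g(n+i)\leq g^i(g(n))$, this sequence is $(g,g(n))$-controlled.
By Theorem~\ref{thm:bala}, bad runs are shorter than $\Lambda=F_{\hat g,\alpha}(4g(n)^2)$.

An accepting run on a shortest word $w=a_1\ldots a_l$ in $\lang A\setminus\lang V$ is bad.
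Otherwise, there are $i<j$ with $p_i=p_j$ and $D_{a_1\ldots a_i}\subseteq D_{a_1\ldots a_j}$.
The shorter word $a_1\ldots a_ia_{j+1}\ldots a_l$ is in $\lang A$, hence in $\lang V$, and~\eqref{eq:mono} gives $w\in\lang V$, a contradiction.

Prefixes of bad runs are bad, so we can enumerate the bad runs by increasing length until none is left.
The inclusion fails iff one of them is accepting and reads a word $u$ for which $C_u$ contains no final state.
The running time is bounded by a small function of $\Lambda$, and Theorem~\ref{thm:classes}(b) applies.
\end{proof}

\paragraph*{Lower Bound}
Both lower bounds follow from one construction.

\begin{proposition}\label{prop:main}
Given $d,k\geq1$ and a Minsky machine $Z$, one can construct in time polynomial in $d+k+|Z|$ a $d$-VASS $V$ over some alphabet $\Sigma$, without $\varepsilon$-transitions and with updates in $\{-1,0,1\}^d$, such that:
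\begin{enumerate}
\item[(a)] $\lang V\neq\Sigma^*$ iff $Z$ has a halting run on which the sum of the counters never exceeds $F_{\omega^{d-1}\cdot k}(k)$;
\item[(b)] $\uc{\lang V}=\dc{\lang V}=\Sigma^*$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:reg}, lower bounds]
Let $z=|Z|$ and $k=z+1$.
Then $F_{\omega^{d-1}\cdot k}(k)\geq F_{\omega^{d-1}\cdot k}(z)=F_{\omega^d}(z)$.
For fixed $d$, the proposition therefore reduces the problem of Theorem~\ref{thm:classes}(a) to non-universality.
For $\alpha=\omega^\omega$, we also choose $d=z+1$ and use $F_{\omega^{z+1}}(z)=F_{\omega^\omega}(z)$.
\end{proof}

We prove Proposition~\ref{prop:main} in three steps.
We first describe a stack computation of the bound.
We then define \emph{protocols}, which describe this computation, a run of $Z$, and the reverse computation, but allow values to grow spontaneously.
We show that a protocol exists iff $Z$ halts within the bound.
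Finally, we build a VASS that is universal iff there is no protocol.

Identify $\beta\in\N^d$ with the ordinal $\omega^{d-1}\cdot\beta(1)+\cdots+\omega^0\cdot\beta(d)$, so that $\lexle$ becomes the order on ordinals.
Let $\kappa=(k,0,\ldots,0)$.
The bound in the proposition is $B=F_\kappa(k)$.
If $\beta\neq0$ and $i$ is the last index with $\beta(i)>0$, let
\[
\beta[n]=(\beta(1),\ldots,\beta(i-1),\ \beta(i)-1,\ n,\ldots,n)\lexlt\beta .
\]
Taking the $n$-th element of the fundamental sequence $d-i$ times leads from $\beta$ to the ordinal $\beta[n]+1$.
Hence
\begin{equation}\label{eq:F}
F_\beta(n)=F_{\beta[n]}^{n+1}(n).
\end{equation}

A \emph{stack} is a word $w=\beta_1\ldots\beta_h$ over $\N^d$, with the top on the right.
Put $F_w=F_{\beta_1}\circ\cdots\circ F_{\beta_h}$, which is the identity if $h=0$.
By~\eqref{eq:F}, the rewriting steps
\begin{equation}\label{eq:rew}
(w\,0,\ n)\to(w,\ n+1)\qquad\text{and}\qquad(w\,\beta,\ n)\to(w\,\beta[n]^{n+1},\ n)\quad\text{for }\beta\neq0
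\end{equation}
preserve the value $F_w(n)$ of a pair $(w,n)$.
They terminate, because the multiset of stack entries decreases.
So they lead from $(\kappa,k)$ to $(\varepsilon,B)$.
By induction, every pair $(\beta_1\ldots\beta_h,n)$ on the way satisfies
\begin{equation}\label{eq:inv}
\kappa\lexge\beta_1\lexge\cdots\lexge\beta_h\qquad\text{and}\qquad\norm{\beta_j}\leq n\text{ for all }j .
\end{equation}

In a protocol, a stack entry may become lexicographically larger.
This can decrease $F_w(n)$, since $F_\beta(n)$ is not monotone in $\beta$.
We therefore measure progress with the following variant, defined by induction along $\lexlt$:
\[
G_\beta(n)=\max\Big(\{n+1\}\cup\big\{G_\gamma^{n+1}(n)\ \big|\ \gamma\lexlt\beta,\ \norm\gamma\leq n\big\}\Big).
\]

\begin{lemma}\label{lem:G}
Let $\beta,\gamma\in\N^d$ and $n\in\N$.
\begin{enumerate}
\item[(a)] $G_\beta$ is strictly increasing and $G_\beta(n)>n$.
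\item[(b)] If $\gamma\lexle\beta$, then $G_\gamma(n)\leq G_\beta(n)$.
\item[(c)] If $\beta\neq0$, then $G_\beta(n)\leq G_{\beta[n]}^{n+1}(n)$.
\item[(d)] If $\norm\beta\leq n$, then $G_\beta(n)=F_\beta(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $G_\beta(n)\geq n+1$.
By induction, every $\gamma$ in the definition of $G_\beta(n)$ satisfies $G_\gamma^{n+1}(n)<G_\gamma^{n+2}(n+1)\leq G_\beta(n+1)$.
Also $n+1<G_\beta(n+1)$.

(b) The set over which the maximum is taken grows with the index.

(c) Let $\gamma\lexlt\beta$ with $\norm\gamma\leq n$, and let $i$ be the last index with $\beta(i)>0$.
The first difference between $\gamma$ and $\beta$ is at an index $j\leq i$.
If $j<i$, then $\gamma\lexlt\beta[n]$.
If $j=i$, then $\gamma\leq\beta[n]$ componentwise.
In both cases, (a) and (b) give $G_\gamma^{n+1}(n)\leq G_{\beta[n]}^{n+1}(n)$.
By (a), the right-hand side is also at least $n+1$.

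(d) For $\beta=0$, both sides are $n+1$.
Otherwise $\norm{\beta[n]}\leq n$, so the definition of $G_\beta$ shows that (c) is an equality.
All arguments in the iteration are at least $n$.
Induction thus gives $G_{\beta[n]}^{n+1}(n)=F_{\beta[n]}^{n+1}(n)$, and we conclude by~\eqref{eq:F}.
\end{proof}

Define $G_w$ for stacks in the same way as $F_w$.
Parts (a) and (b) imply:
\begin{itemize}
\item[(M)] $G_w(n)$ does not decrease if we increase $n$, insert entries into $w$, or replace entries of $w$ by lexicographically larger ones.
\end{itemize}

We now define protocols.
Let $Z$ have $m$ counters.
A \emph{record} consists of a rule name from Table~\ref{tab:rules} and values $(\beta,h,n,c)\in\N^d\times\N\times\N\times\N^m$ with $\beta(1)\leq k$.
Here $\beta$ stands for the top of the stack, $h$ for its height, $n$ for the current argument, and $c$ for the counters of $Z$.
The rest of the stack is not recorded.

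\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Rule & Guard & Inequalities\\ \hline\hline
\multicolumn{3}{l}{\emph{Forward rules}, with the additional guard $h\geq1$ and $c=0$}\\ \hline
$\rl{expand}_i$ & $\beta(i)>0$, $\beta(j)=0$ for $j>i$ & $\beta'\geq\beta[n]$,\ \ $h'\geq h+n$,\ \ $n'\geq n$\\
$\rl{pop}$ & $\beta=0$ & $h'\geq h-1$,\ \ $n'\geq n+1$\\ \hline
\multicolumn{3}{l}{\emph{Machine rules}, with the additional guard $h=0$}\\ \hline
$\rl{start}$ & $c=0$ & $n'\geq n$,\ \ $c'\geq c$\\
$(q,\rl{inc}_j,q')$ & $n\geq1$ & $n'\geq n-1$,\ \ $c'\geq c+e_j$\\
$(q,\rl{dec}_j,q')$ & $c(j)\geq1$ & $n'\geq n+1$,\ \ $c'\geq c-e_j$\\
$(q,\rl{zero}_j,q')$ & $c(j)=0$ & $n'\geq n$,\ \ $c'\geq c$\\
$\rl{halt}$ & & $n'\geq n+|c|$\\ \hline
\multicolumn{3}{l}{\emph{Backward rules}, with the additional guard $c=0$}\\ \hline
$\rl{copy}$ & $n\geq1$ & $\beta'\geq\beta$,\ \ $h'\geq h+1$,\ \ $n'\geq n-1$\\
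$\rl{clear}$ & & $h'\geq h$,\ \ $n'\geq n$\\
$\rl{drop}$ & & $\beta'\geq\beta$,\ \ $h'+n'\geq h$,\ \ $n'\geq n$\\
$\rl{raise}_i$ & $h\geq1$ & $\beta'(j)\geq\beta(j)$ for $j<i$,\ \ $\beta'(i)\geq\beta(i)+1$,\\
 & & $h'\geq h$,\ \ $n'\geq n$,\ \ $n'\geq\beta(j)$ for all $j$\\
$\rl{end}$ & &
\end{tabular}
\caption{The rules, for $i\in[1..d]$ and the instructions of $Z$. Primed values belong to the next record. Inequalities between vectors are componentwise.}
\label{tab:rules}
\end{table}

\begin{definition}
A \emph{protocol} is a sequence of records with values $(\beta_t,h_t,n_t,c_t)$, $t\in[0..\tau]$, that has the following properties.
\begin{itemize}
\item[(P1)] The first and the last record have the values $(\kappa,1,k,0)$, every record satisfies the guards of its rule, and the rule names form a word in
\[
(\rl{expand}+\rl{pop})^*\ \rl{start}\ \Pi\ \rl{halt}\ (\rl{copy}\ \rl{clear}+\rl{drop}\ \rl{raise})^*\ \rl{end}.
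\]
Here the indices of $\rl{expand}$ and $\rl{raise}$ are arbitrary, and $\Pi$ is the set of paths from the initial to the halting state in the control graph of $Z$.
\item[(P2)] Any two consecutive records satisfy the inequalities of the rule of the first one.
\item[(P3)] If $s<t$ and $h_t<h_s$, then $\beta_u\lexge\beta_s$ for some $u\in[s+1..t]$.
\end{itemize}
\end{definition}

Property (P3) is all that we require of the hidden part of the stack.

\begin{lemma}\label{lem:complete}
If $Z$ has a halting run with counter sum at most $B$ throughout, then there is a protocol.
\end{lemma}

\begin{proof}
Represent a pair $(w,n)$ by the values $(\beta,|w|,n,0)$, where $\beta$ is the top of $w$.
By convention, the top of the empty stack is $\kappa$.

The forward records follow the rewriting~\eqref{eq:rew} from $(\kappa,k)$ to $(\varepsilon,B)$, and the record for $(\varepsilon,B)$ carries the rule $\rl{start}$.
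Next, each configuration of the halting run, with counters $c$, gives a record $(\kappa,0,B-|c|,c)$.
Its rule is the next instruction, or $\rl{halt}$ at the end of the run.
The backward records then return from $(\varepsilon,B)$ to $(\kappa,k)$ by undoing the rewriting steps in reverse order:
\begin{align*}
(w,n+1)&\xrightarrow{\ \rl{copy}\ }(w\gamma,n)\xrightarrow{\ \rl{clear}\ }(w\,0,n),&&\text{where $\gamma$ is the top of $w$,}\\
(w\,\beta[n]^{n+1},n)&\xrightarrow{\ \rl{drop}\ }(w\,\beta[n],n)\xrightarrow{\ \rl{raise}_i\ }(w\beta,n),&&\text{where $i$ is the last index with $\beta(i)>0$.}
\end{align*}
The last record carries $\rl{end}$.
Properties (P1) and (P2) can be read off the table.
The inequality $n\geq\norm{\beta[n]}$, which $\rl{raise}_i$ needs, follows from~\eqref{eq:inv}.

For (P3), note that all stacks used, including $w\gamma$ and $w\,\beta[n]$, are sorted as in~\eqref{eq:inv}.
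No step changes an entry below the top, except by removing it, and a step that lowers the height only removes entries.
Let $s<t$ with $h_t<h_s$, and let $u\leq t$ be the first index after $s$ with $h_u<h_s$.
Then the stack at $u$ is a prefix of the stack at $s$, so $\beta_u\lexge\beta_s$.
\end{proof}

The converse is the core of the proof.
We recover a stack at each record from the tops that are revealed later, and show that the value of $G$ on these stacks never decreases.

\begin{lemma}\label{lem:sound}
If there is a protocol, then $Z$ has a halting run with counter sum at most $B$ throughout.
\end{lemma}

\begin{proof}
For $t\in[0..\tau]$ and $j\geq1$, let
\[
S_t(j)=\beta_u,\qquad\text{where $u\geq t$ is the least index with $h_u\leq j$.}
\]
Such an index exists because $h_\tau=1$.
We have:
\begin{itemize}
\item[(S1)] $S_t(j)=\beta_t$ if $j\geq h_t$.
\item[(S2)] $S_t(j)=S_{t+1}(j)$ if $j<h_t$.
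\item[(S3)] $S_t(j)\lexge\beta_t$ for all $j$.
\item[(S4)] If $\beta_t\lexle\beta_{t+1}$, then $S_t(j)\lexle S_{t+1}(j)$ for all $j$.
\end{itemize}
The first two hold by definition.
For (S3), let $u$ be the index that defines $S_t(j)$, and let $s$ be the last index in $[t..u]$ at which $\beta_s$ is lexicographically maximal.
If $s<u$, then $h_s>j\geq h_u$, and (P3) contradicts the choice of $s$.
Hence $s=u$ and $\beta_u\lexge\beta_t$.
Property (S4) follows from (S2) if $j<h_t$, and from (S1) and (S3) otherwise.

Define the stack $w_t=S_t(1)\ldots S_t(h_t)$ and the potential
\[
\Phi_t=G_{w_t}(n_t+|c_t|).
\]
Call a record \emph{proper} if its rule is neither $\rl{clear}$ nor $\rl{raise}_i$.
We claim that the potential does not decrease from a proper record $t$ to the next proper record.
We write the values at $t$, $t+1$, and $t+2$ with zero, one, and two primes.

\smallskip\noindent\textbf{Case $\rl{expand}_i$.}
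By (S1), $w_t=U\beta$ for some stack $U$.
By (S2) and $h'\geq h+n$, the stack $w_{t+1}$ consists of $U$ and at least $n+1$ further entries.
By (S3), each of them is lexicographically at least $\beta'$, hence at least $\beta[n]$.
Now (M) and Lemma~\ref{lem:G}(c) give
\[
\Phi_{t+1}\geq G_U\big(G_{\beta[n]}^{n+1}(n)\big)\geq G_U(G_\beta(n))=\Phi_t .
\]

\noindent\textbf{Case $\rl{pop}$.}
Here $w_t=U\,0$.
By (S2) and $h'\geq h-1$, the stack $U$ is a prefix of $w_{t+1}$.
So $\Phi_{t+1}\geq G_U(n+1)=\Phi_t$.

\smallskip\noindent\textbf{Machine rules.}
The stack $w_t$ is empty, and $\Phi_{t+1}\geq n'+|c'|\geq n+|c|=\Phi_t$.

\smallskip\noindent\textbf{Case $\rl{copy}$, followed by $\rl{clear}$.}
We have $h''\geq h'>h$.
For $j\leq h$, (S4) at $t$ and (S2) at $t+1$ give $S_t(j)\lexle S_{t+1}(j)=S_{t+2}(j)$.
The stack $w_{t+2}$ has at least one further entry, and $n''\geq n-1\geq0$.
So $\Phi_{t+2}\geq G_{w_t}(G_0(n-1))=\Phi_t$.

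\smallskip\noindent\textbf{Case $\rl{drop}$, followed by $\rl{raise}_i$.}
The guard of $\rl{raise}_i$ gives $h'\geq1$, so $w_{t+1}=U\beta'$ for some stack $U$.
By (S1) and $h\leq h'+n'$, the word $S_{t+1}(1)\ldots S_{t+1}(h)$ is a prefix of $U(\beta')^{n'+1}$.
By (S4), it dominates $w_t$ entry by entry.
Since $n\leq n'\leq n''$, (M) yields
\[
\Phi_t\leq G_U\big(G_{\beta'}^{n''+1}(n'')\big).
\]
The inequalities of $\rl{raise}_i$ give $\beta'\lexlt\beta''$ and $\norm{\beta'}\leq n''$.
By the definition of $G_{\beta''}$, the right-hand side is therefore at most $G_U(G_{\beta''}(n''))$.
By (S2), (S1), and $h''\geq h'$, the stack $w_{t+2}$ has the proper prefix $U$ and ends in $\beta''$.
Hence $G_U(G_{\beta''}(n''))\leq\Phi_{t+2}$.

\smallskip
This proves the claim.
The first and the last record are proper, and both have potential $G_\kappa(k)$, which is $B$ by Lemma~\ref{lem:G}(d).
So all proper records have potential $B$.
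In particular, $n_t+|c_t|=B$ for all records with a machine rule.
The inequalities of $\rl{start}$ and of the instructions must then be equalities, as a strict one would increase this sum.
Together with the guards, this shows that the path in $\Pi$ is a run of $Z$ from zero counters, with $|c_t|\leq B$ throughout.
\end{proof}

It remains to recognize the violations of (P1)--(P3) with $d$ counters.
A violation of (P3) requires comparing one vector with arbitrarily many later ones, and a comparison uses up counter values.
We therefore write every entry of $\beta$ twice and use the second copy to restore the counter.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
A record with rule $\rho$ and values $(\beta,h,n,c)$ is written as
\[
\rho\ \ \mathtt a_1^{\beta(1)}\mathtt b_1^{y(1)}\cdots\mathtt a_d^{\beta(d)}\mathtt b_d^{y(d)}\ \ \mathtt h^h\ \mathtt n^n\ \ \mathtt c_1^{c(1)}\cdots\mathtt c_m^{c(m)}\ \ \#
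\]
with some $y\in\N^d$.
The alphabet $\Sigma$ consists of the rule names and the other letters shown.
We call each power of a letter a \emph{field}.
A sequence of records is encoded by concatenation.
The encoding is \emph{exact} if $y=\beta$ in every record.
The VASS $V$ is the union of the following components.
They share the $d$ counters, and a fresh initial state chooses among them with the first letter.

\smallskip\noindent\textbf{Format and (P1).}
A finite automaton accepts the words that do not encode a sequence of records satisfying (P1).
Each of the conditions involved, including $\beta(1)\leq k$, is checked by a deterministic automaton of polynomial size, and we take the union of the complements.
For the other components, we only need to consider words that this automaton rejects.

\smallskip\noindent\textbf{(P2) and $y\geq\beta$.}
Each scalar inequality in Table~\ref{tab:rules}, and each inequality $y(j)\geq\beta(j)$, has the form $Y\geq X+\eta$ with $\eta\in\{-1,0,1\}$.
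Here $X$ and $Y$ are sums of lengths of distinct fields, and all fields of $X$ occur before all fields of $Y$.
The inequality fails iff $Y\leq X-(1-\eta)$.
Its component guesses a record to which it applies.
It requires $1-\eta$ letters in the fields of $X$ and skips them, increments a counter for each further letter in these fields, and decrements the counter for each letter in the fields of $Y$.
If it gets past these fields, it accepts the rest of the word.
It thus accepts iff the inequality fails somewhere.

\smallskip\noindent\textbf{(P3).}
This component guesses a record $s$ with $h_s\geq1$.
It stores $x(1)=\beta_s(1)\leq k$ in its state, loads $x(j)=\beta_s(j)$ into counter $j$ for $j\in[2..d]$, and loads $h_s-1$ into counter $1$.
It then tests each of the following records $u$ in turn.
On the rule letter of $u$, it guesses $i\in[1..d]$, and it verifies
\begin{equation}\label{eq:test}
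\beta_u(j)\leq x(j)\ \text{ for }j<i\qquad\text{and}\qquad\beta_u(i)<x(i),
\end{equation}
where $x$ denotes the stored vector at the beginning of the record.
The comparison with $x(1)$ is made in the finite control.
For $j\in[2..i]$, counter $j$ is decremented on every $\mathtt a_j$ and incremented on every $\mathtt b_j$.
If $i\geq2$, counter $i$ is also decremented on the rule letter and incremented on $\#$, which makes its comparison strict.
The record can be passed iff~\eqref{eq:test} holds for some $i$, that is, iff $\beta_u\lexlt x$.
At a record $t>s$ of its choice, the component performs this test and also decrements counter $1$ on every $\mathtt h$, which is possible iff $h_t<h_s$.
It then accepts the rest of the word.

If $y\geq\beta$ in all records, then $x\geq\beta_s$ holds at the beginning of every tested record.
In this case, every violation of (P3) yields an accepting run.
If the encoding is exact, then $x=\beta_s$ at these points, and every accepting run exhibits a violation of (P3).

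\smallskip
Consequently, no component accepts the exact encoding of a protocol.
Conversely, a word that no component accepts encodes a sequence of records with (P1), (P2), and $y\geq\beta$, and hence also with (P3).
So $\lang V\neq\Sigma^*$ iff there is a protocol, and (a) follows from Lemmas~\ref{lem:complete} and~\ref{lem:sound}.
For (b), note that the first component accepts $\varepsilon$ and all words in $\Sigma^*\#\#$.
\end{proof}

\subsection{BPP Nets}

\begin{theorem}\label{thm:bpp}
Containing a regular language and universality are $\FF{\omega^\omega}$-complete for BPP nets.
Hardness holds for nets without $\varepsilon$-transitions and with the final marking $0$.
\end{theorem}

The upper bound is part of Theorem~\ref{thm:reg}.
Hardness follows by applying the next lemma to the VASS of Proposition~\ref{prop:main}.
A BPP transition cannot both move a control token and decrement a counter.
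We therefore add one token too many to every counter in each step, and let the input word force its removal.

\begin{lemma}\label{lem:bpp}
Let $V$ be a $d$-VASS over $\Sigma$, with $d\geq1$, without $\varepsilon$-transitions, and with updates in $\{-1,0,1\}^d$.
One can construct in polynomial time a BPP net $N$ over an alphabet $\Gamma$, without $\varepsilon$-transitions, and a marking $M_0$ such that $\calL=\lang{N,M_0,0}$ satisfies $\uc\calL=\dc\calL=\Gamma^*$, and $\calL=\Gamma^*$ iff $\lang V=\Sigma^*$.
\end{lemma}

\begin{proof}
Let $\Gamma$ extend $\Sigma$ by fresh letters $z_1,\ldots,z_d,\$$.
Let $\varphi$ be the homomorphism with $\varphi(a)=az_1\ldots z_d$ for $a\in\Sigma$.
The language $R=\Gamma^*\setminus\varphi(\Sigma^*)\,\$\,\Gamma^*$ is prefix closed.
It is accepted by an FSA $A_R$ with $O(d)$ states, all of them final, and no $\varepsilon$-transitions.

The places of $N$ are the states of $V$, the states of $A_R$, and $x_1,\ldots,x_d,p_0,p_\top$.
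The transitions are as follows.
\begin{enumerate}
\item Each transition of $A_R$ moves a token between the corresponding places, with the same label.
\item Each transition $(q,a,v,q')$ of $V$ gives an $a$-labeled transition that consumes a token from $q$, and produces one token on $q'$ and $v(j)+1$ tokens on each $x_j$.
\item For each $j$, a $z_j$-labeled transition consumes a token from $x_j$.
\item For each $q\in Q_f$, a $\$$-labeled transition moves a token from $q$ to $p_\top$. The place $p_\top$ has a loop for every letter of $\Gamma$.
\item Each of the above transitions that consumes from the initial state of $V$ or of $A_R$ has a copy that consumes from $p_0$ instead.
\end{enumerate}
Every transition consumes exactly one token.
The marking $M_0$ has a single token, on $p_0$.

The first transition decides whether the net follows $A_R$ or $V$.
The former choice yields the words in $R$.
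Consider the latter choice on a word $\varphi(w)\$$.
Only the control token can read $\$$ and the letters in $\Sigma$, and only a token on $x_j$ can read $z_j$.
Reading $az_1\ldots z_d$ thus amounts to choosing a transition $(q,a,v,q')$, adding $v(j)+1$ tokens to each $x_j$, and removing one again.
This is possible iff the transition is enabled in $V$, and it has the same effect.
So $\varphi(w)\$$ can be read iff $w\in\lang V$, and then every continuation can be read as well.
We obtain
\[
\calL=R\ \cup\ \varphi(\lang V)\,\$\,\Gamma^*,
\]
which is $\Gamma^*$ iff $\lang V=\Sigma^*$.
Both closures are $\Gamma^*$, because $R$ contains $\varepsilon$ and $z_1\Gamma^*$.
\end{proof}

With the final marking $0$, the language of a net is its set of traces.
We have therefore also classified the problem shown decidable in~\cite{JEM}.

\begin{corollary}
Trace inclusion of a finite-state system in a Petri net is $\FF{\omega^\omega}$-complete, and remains so for BPP nets without $\varepsilon$-transitions.
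\end{corollary}

\section{Being Upward/Downward Closed}\label{sec:closed}

We can now determine how hard it is to tell whether a closure is exact.

\problem{Being upward closed ($\mathsf{BUC}$)}{A Petri net instance or a VASS with language $\calL$.}{\textbf{Question:} Is $\calL=\uc\calL$?}
\problem{Being downward closed ($\mathsf{BDC}$)}{A Petri net instance or a VASS with language $\calL$.}{\textbf{Question:} Is $\calL=\dc\calL$?}

\begin{theorem}\label{thm:closed}
$\mathsf{BUC}$ and $\mathsf{BDC}$ are $\FF{\omega^\omega}$-complete for Petri nets and for BPP nets.
For every $d\geq1$, they are $\FF{\omega^d}$-complete for $d$-VASS.
All lower bounds hold without $\varepsilon$-transitions.
\end{theorem}

\begin{proof}
For the upper bounds, we use the reduction of~\cite{AMMS}: compute an FSA $A$ for the closure and test $\lang A\subseteq\calL$.
By Theorems~\ref{thm:up} and~\ref{thm:km}(b), the time to compute $A$ is bounded by a small function.
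The class $\FF\alpha$ is closed under such reductions, so Theorem~\ref{thm:reg} applies.

For the lower bounds, consider the languages from Proposition~\ref{prop:main} and Lemma~\ref{lem:bpp}.
Both of their closures contain all words.
For these languages, being upward closed, being downward closed, and being universal are thus equivalent.
The reductions for Theorems~\ref{thm:reg} and~\ref{thm:bpp} apply unchanged.
\end{proof}

\section{Conclusion}

We showed that it is $\FF{\omega^\omega}$-complete to decide whether a Petri net coverability language is upward closed, is downward closed, is universal, or contains a given regular language.
The same holds for BPP nets, and for $d$-VASS the problems are $\FF{\omega^d}$-complete.
Checking that a closure is exact is thus far more expensive than constructing it.
For the upward closure, the construction needs $2^{2^{\Theta(\sqrt n)}}$ states in the worst case.

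Two questions remain.
The first is the complexity for Petri nets with a fixed number $\ell\geq3$ of places.
State $i$ of a VASS with $s$ states can be stored as the pair $(i,s-i)$ on two places.
Our results therefore give $\FF{\omega^{\ell-2}}$-hardness and membership in $\FF{\omega^\ell}$, but not the exact level.
The second concerns BPP nets over a fixed alphabet.
Lemma~\ref{lem:bpp} uses one letter per counter, and we do not know whether this can be avoided.

\end{document}
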